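\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbf B}

\begin{document}

\title[The convex hull of two regular simplices]{On the largest volume of the convex hull of two regular simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{52A40, 52A38, 52A39}
\keywords{convex hull, regular simplex, mixed volume, Rogers--Shephard inequality, reverse Brunn--Minkowski inequality.}

\begin{abstract}
We prove that any two intersecting regular simplices $S_1,S_2$ in Euclidean $n$-space satisfy
\[
\vol(\conv(S_1\cup S_2))^{1/n}\le \vol(S_1)^{1/n}+\vol(S_2)^{1/n},
\]
and we characterize the case of equality. In particular, the bound $2^n$ of Rogers and Shephard for copies reflected about a point holds, for the regular simplex, for all congruent intersecting copies. No other simplex has this property. We also solve the problem for hyperplane reflections in every dimension, and solve it up to a factor $1.63$ for concentric copies.
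\end{abstract}

\maketitle

\section{Introduction}

How large can the convex hull of two intersecting copies of a convex body $K\subset\R^n$ be? For translates and for copies reflected about a point, this question goes back to F\'ary and R\'edei \cite{FR} and to Rogers and Shephard \cite{RS}. For arbitrary isometries it was put into the following form by G.\,Horv\'ath and L\'angi \cite{GHL}.

\begin{defi}
If $K,L\subset\R^n$ are convex bodies, then $c(K,L)$ is the largest volume of $\conv(K'\cup L')$ over the intersecting pairs $K',L'$ congruent to $K,L$, respectively. We put $c^{co}(K)=c(K,K)/\vol(K)$. Furthermore, $c_i(K)$ is the largest value of $\vol(\conv(K\cup K'))/\vol(K)$ over the copies $K'$ that meet $K$ and are obtained from it by a reflection about an $i$-flat.
\end{defi}

The paper \cite{GHL} is mainly about lower bounds for these quantities. In the other direction, Rogers and Shephard proved that $c_0(K)\le 2^n$, with equality for simplices. Once rotations are allowed, thin bodies make the ratio arbitrarily large, so an upper bound can hold only if $K$ is in a good position. Milman's reverse Brunn--Minkowski inequality \cite{Mi} provides a position in which $c^{co}(K)\le C^n$, with an unspecified constant $C$.

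The basic test case is the regular simplex, which G.\,Horv\'ath studied in a series of papers (see the survey \cite{GH15}). In \cite{GH08} he showed that among the convex hulls of two concentric congruent regular tetrahedra the cube is the largest. In \cite{GH13,GH18} he took up the problem of two intersecting congruent simplices in $\R^n$, concentrating on hyperplane reflections, and found $c_{n-1}$ for the regular simplex of dimension five. As far as we know, the maximum over all isometries has not been determined in general dimension.

Godbersen's conjecture, recently proved by Kotrbat\'y and Mouamine \cite{KM}, has versions for two bodies \cite{ACO}. Together with Lemma~\ref{lem:cayley} below, \cite[Corollary 3.1]{ACO} gives
\[
\vol(\conv(K\cup L))\le 2^n\,\frac{\vol(K)\vol(L)}{\max_{z}\vol(K\cap(z-L))}
\]
for intersecting $K$ and $L$. For congruent bodies this yields the constant $2^n$ only when $L$ is a translate of $-K$.

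In Section~\ref{sec:main} we solve the problem for regular simplices in all dimensions. Theorem~\ref{thm:main} determines $c(S_1,S_2)$ for regular simplices of arbitrary sizes, together with all extremal pairs. It is deduced from a sharp inequality for mixed volumes, Theorem~\ref{thm:mixed}. In Theorem~\ref{thm:min} we show that $c^{co}$ is minimal among simplices exactly for the regular ones. In Section~\ref{sec:restricted} we turn to concentric copies (Theorem~\ref{thm:centre}) and to hyperplane reflections (Theorem~\ref{thm:hyperplane}). Section~\ref{sec:remarks} asks whether every convex body has an affine image with $c^{co}\le 2^n$. We can prove this for simplices in every dimension, but for general bodies only if $n\le3$.

Two ingredients of the proof are classical. The first is passing to the convex hull of two bodies placed in parallel hyperplanes of $\R^{n+1}$, as in \cite{RS} and \cite{AEFO}. The second is comparing the volume of the cone over a facet with its solid angle, as in the work of L.~Fejes T\'oth on inscribed polytopes \cite{FT}; see \cite{Iv} for recent work on the related problem of projections of the cross-polytope. Our observation is that two regular simplices lift to two orthonormal bases with opposite sums. This forces an obtuse or right angle in every facet, which is exactly what is needed to estimate its Gaussian measure by Jensen's inequality.

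Throughout, $n\ge2$ and $N=n+1$. The origin is $o$, the unit ball of $\R^n$ is $\B^n$, and $\vol_d$ is $d$-dimensional volume, with $\vol=\vol_n$. We write $V(K[j],L[n-j])$ for the mixed volume of $j$ copies of $K$ and $n-j$ copies of $L$ (cf. \cite{Sch}), and set
\[
M(K,L)=\sum_{j=0}^n V(K[j],L[n-j]).
\]
This quantity does not change if $K$ or $L$ is translated. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$ and $e=e_1+\dots+e_N$. We identify $\R^n$ with $e^\perp$, and put
\[
v_i=e_i-\frac eN,\qquad \Delta=\conv\{v_1,\dots,v_N\}.
\]
Then $\Delta$ is a regular simplex with centroid $o$, and
\begin{equation}\label{eq:delta}
\langle v_i,v_j\rangle=\delta_{ij}-\frac1N,\qquad \vol(\Delta)=\frac{\sqrt N}{n!}.
\end{equation}

\section{The value of $c(S_1,S_2)$ for regular simplices}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $S_1,S_2\subset\R^n$ be regular simplices with $S_1\cap S_2\ne\emptyset$. Then
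\[
\vol(\conv(S_1\cup S_2))^{1/n}\le\vol(S_1)^{1/n}+\vol(S_2)^{1/n},
\]
with equality if, and only if, $S_2$ is the image of $S_1$ under a homothety of negative ratio centred at a vertex of $S_1$. In particular, $c^{co}(S)=2^n$ for every regular simplex $S$, and the maximum is attained only by the reflected copies of $S$ about its vertices.
\end{theorem}

For convex bodies $K,L\subset\R^n$, let
\[
C(K,L)=\conv\big((K\times\{0\})\cup(L\times\{1\})\big)\subset\R^n\times\R.
\]
Its section at height $t$ is $(1-t)K+tL$. Expanding the volume of the section in mixed volumes and integrating over $t\in[0,1]$, we obtain
\begin{equation}\label{eq:cayley}
\vol_N(C(K,L))=\frac1N\,M(K,L).
\end{equation}
The inequality in the next lemma is essentially due to Rogers and Shephard \cite{RS}. We include a proof because we need the condition for equality.

\begin{lemma}\label{lem:cayley}
If $z\in K\cap L$, then $\vol(\conv(K\cup L))\le M(K,L)$. If $K$ and $L$ are polytopes, then equality holds if, and only if, every facet of $C(K,L)$ contains $(z,0)$ or $(z,1)$.
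\end{lemma}

\begin{proof}
By approximation we may assume that $K$ and $L$ are polytopes. Put $C=C(K,L)$, $p=(z,0)$ and $q=(z,1)$. For a facet $F$ of $C$, let $d_F(y)$ be the distance of $y$ from the hyperplane of $F$. For every $y\in C$ we have $N\vol_N(C)=\sum_F\vol(F)d_F(y)$. The orthogonal projection of $C$ in the direction of the unit vector $q-p$ is $\conv(K\cup L)$. Hence Cauchy's projection formula and \eqref{eq:cayley} give
\begin{align*}
\vol(\conv(K\cup L))&=\frac12\sum_F\vol(F)\,|d_F(p)-d_F(q)|\\
&\le\frac12\sum_F\vol(F)\,\big(d_F(p)+d_F(q)\big)=M(K,L).
\end{align*}
Equality holds exactly if $d_F(p)d_F(q)=0$ for every $F$.
\end{proof}

The heart of the matter is the following inequality.

\begin{theorem}\label{thm:mixed}
For any two regular simplices $S_1,S_2\subset\R^n$,
\[
\sum_{j=0}^nV(S_1[j],S_2[n-j])\le\left(\vol(S_1)^{1/n}+\vol(S_2)^{1/n}\right)^n,
\]
with equality if, and only if, $S_2$ is a negatively homothetic copy of $S_1$.
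\end{theorem}

\begin{proof}
We may translate the simplices separately and apply a similarity to both. Thus we may assume that $S_1=\alpha\Delta$ and $S_2=\beta U\Delta$, where $U$ is an orthogonal transformation of $e^\perp$, $\alpha,\beta>0$ and $\alpha+\beta=1$. We have to show that $M(S_1,S_2)\le\vol(\Delta)$.

\emph{Step 1: lifting.} Let $f_j=Uv_j-\frac eN$ for $j=1,\dots,N$. By \eqref{eq:delta}, the vectors $f_j$ form an orthonormal basis of $\R^N$. Moreover,
\begin{equation}\label{eq:heights}
\langle e_i,e\rangle=1,\qquad\langle f_j,e\rangle=-1
\end{equation}
for all $i$ and $j$. Consider the polytope
\[
P=\conv\{\alpha e_1,\dots,\alpha e_N,\beta f_1,\dots,\beta f_N\}.
\]
It is the convex hull of $S_1+\frac{\alpha}{N}e$ and $S_2-\frac{\beta}{N}e$, which lie in parallel hyperplanes at distance $1/\sqrt N$. By \eqref{eq:cayley} and \eqref{eq:delta},
\begin{equation}\label{eq:volP}
N!\vol_N(P)=\frac{N!}{N\sqrt N}\,M(S_1,S_2)=\frac{M(S_1,S_2)}{\vol(\Delta)}.
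\end{equation}
The origin lies on the open segment between the centroids of these two facets, and so it is an interior point of $P$.

Triangulate the boundary of $P$ without new vertices, and let $\mathcal T$ be the family of the $n$-simplices of the triangulation. Each $T\in\mathcal T$ has vertices $\alpha e_i$ $(i\in I)$ and $\beta f_j$ $(j\in J)$ for some index sets with $|I|+|J|=N$. The vectors $e_i$ $(i\in I)$ and $f_j$ $(j\in J)$ are linearly independent. Let $D_T$ be the absolute value of their determinant, let $\Gamma_T$ be the convex cone generated by them, and put $k_T=|I|$. The cones $\Gamma_T$ tile $\R^N$, and
\begin{equation}\label{eq:sumP}
N!\vol_N(P)=\sum_{T\in\mathcal T}D_T\,\alpha^{k_T}\beta^{N-k_T}.
\end{equation}

\emph{Step 2: the angle in a facet.} Fix $T\in\mathcal T$, write $k=k_T$, and put
\[
a=\sum_{i\in I}e_i,\qquad b=\sum_{j\in J}f_j.
\]
By orthonormality and \eqref{eq:heights}, we have $|e|^2=N$, $|a|^2=\langle a,e\rangle=k$ and $|b|^2=-\langle b,e\rangle=N-k$. Therefore
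\begin{align*}
|e-a+b|^2&=N+k+(N-k)-2k-2(N-k)-2\langle a,b\rangle\\
&=-2\langle a,b\rangle,
\end{align*}
and hence
\begin{equation}\label{eq:obtuse}
\langle a,b\rangle\le0.
\end{equation}

\emph{Step 3: the Gaussian measure of a cone.} Let $\varphi$ be the standard normal density on $\R$, and choose $\tau\in\R$ such that
\[
\int_0^\infty\varphi(s-\tau)\,ds=\alpha,\qquad\text{and thus}\qquad\int_0^\infty\varphi(t+\tau)\,dt=\beta.
\]
Let $\gamma$ be the probability measure on $\R^N$ with density $(2\pi)^{-N/2}\exp(-|y-\tau e|^2/2)$. Write the points of $\Gamma_T$ as $y=\sum_{i\in I}s_ie_i+\sum_{j\in J}t_jf_j$ with $s_i,t_j\ge0$. By \eqref{eq:heights},
\[
|y-\tau e|^2=\sum_{i\in I}(s_i-\tau)^2+\sum_{j\in J}(t_j+\tau)^2+2X,
\]
where
\[
X=\sum_{i\in I}\sum_{j\in J}s_it_j\langle e_i,f_j\rangle.
\]
Now regard the $s_i$ and $t_j$ as independent random variables on $[0,\infty)$, with densities $\varphi(s-\tau)/\alpha$ and $\varphi(t+\tau)/\beta$, respectively. The substitution above has Jacobian $D_T$, so
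\[
\gamma(\Gamma_T)=D_T\,\alpha^k\beta^{N-k}\;\E\exp(-X).
\]
All the $s_i$ have the same mean $\bar s>0$, and all the $t_j$ have the same mean $\bar t>0$. Thus \eqref{eq:obtuse} gives $\E X=\bar s\,\bar t\,\langle a,b\rangle\le0$. By Jensen's inequality, $\E\exp(-X)\ge\exp(-\E X)\ge1$; that is,
\begin{equation}\label{eq:cone}
D_T\,\alpha^{k_T}\beta^{N-k_T}\le\gamma(\Gamma_T).
\end{equation}
Since the cones tile $\R^N$, the right-hand sides of \eqref{eq:cone} add up to $1$. Together with \eqref{eq:volP} and \eqref{eq:sumP}, this proves that $M(S_1,S_2)\le\vol(\Delta)$.

\emph{Step 4: equality.} If $U\Delta=-\Delta$, then $P=\conv\{\alpha e_i,-\beta e_i:1\le i\le N\}$. Its volume is $(\alpha+\beta)^N/N!=1/N!$, and equality holds.

Conversely, assume that equality holds. Then \eqref{eq:cone} is an equality for every $T$. By the strict convexity of the exponential function, the bilinear form $X$ is constant on the positive orthant, and so all its coefficients vanish. Hence the generators of every cone $\Gamma_T$ are pairwise orthogonal.

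The facet $T_0=\conv\{\alpha e_1,\dots,\alpha e_N\}$ belongs to $\mathcal T$. For a given $i$, consider the other member of $\mathcal T$ that contains the face of $T_0$ opposite to $\alpha e_i$. Its remaining vertex is some $\beta f_j$, and $f_j$ is orthogonal to every $e_l$ with $l\neq i$. By \eqref{eq:heights}, $f_j=-e_i$. As $i$ was arbitrary, $\{f_1,\dots,f_N\}=\{-e_1,\dots,-e_N\}$, which means that $U\Delta=-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from Lemma~\ref{lem:cayley} and Theorem~\ref{thm:mixed}. Equality holds if, and only if, it holds in both. So assume that $S_2$ is a negatively homothetic copy of $S_1$, and let $z\in S_1\cap S_2$. Label the vertices of the two simplices so that the $i$th vertices correspond under the homothety. Let $(p_i)$ and $(q_i)$ be the barycentric coordinates of $z$ in $S_1$ and in $S_2$, respectively.

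By Steps 1 and 4 above, $C(S_1,S_2)$ is affinely equivalent to $\conv\{\alpha e_i,-\beta e_i:1\le i\le N\}$. Here $(z,0)$ and $(z,1)$ correspond to $p=\alpha\sum p_ie_i$ and $q=-\beta\sum q_ie_i$. The facets of the latter polytope are
\[
F_I=\conv\big(\{\alpha e_i:i\in I\}\cup\{-\beta e_i:i\notin I\}\big),\qquad I\subseteq\{1,\dots,N\}.
\]
If $p_i>0$ and $q_j>0$ for some $i\ne j$, then $F_{\{j\}}$ contains neither $p$ nor $q$. Otherwise $p=\alpha e_i$ and $q=-\beta e_i$ for some $i$, and every facet contains one of the two points. By Lemma~\ref{lem:cayley}, equality therefore holds exactly if $z$ is the $i$th vertex of both simplices for some $i$; that is, if the centre of the homothety is a vertex.
\end{proof}

The bound $2^n$ distinguishes the regular simplices from all other simplices.

\begin{theorem}\label{thm:min}
For any simplex $S\subset\R^n$ we have $c^{co}(S)\ge2^n$, with equality if, and only if, $S$ is regular.
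\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:main}, we only have to show that $c^{co}(S)>2^n$ if $S$ is not regular. In this case $S$ has two adjacent edges of different lengths. So we may write $S=\conv\{o,u_1,\dots,u_n\}$, where $t=|u_1|/|u_2|\ne1$.

Let $E$ be the plane spanned by $u_1$ and $u_2$. Let $\sigma$ be the reflection about the hyperplane through $o$ perpendicular to $u_1/|u_1|-u_2/|u_2|$. Then $\sigma u_1=tu_2$, $\sigma u_2=u_1/t$, and $\sigma u_i-u_i\in E$ for every $i$. The simplex $-\sigma S$ is congruent to $S$ and meets it at $o$. Put $Q=\conv(S\cup(-\sigma S))$.

We compute volumes in the coordinates given by the basis $u_1,\dots,u_n$, so that $\vol(S)=1/n!$. The section $Q\cap E$ contains the quadrilateral with vertices $u_1,u_2,-u_1/t,-tu_2$, whose area is $\frac12(1+t)(1+1/t)$. The projection $Q'$ of $Q$ along $E$ onto the span of $u_3,\dots,u_n$ is $\conv\{\pm u_3,\dots,\pm u_n\}$, of volume $2^{n-2}/(n-2)!$ (for $n=2$ it is a point, of volume $1$). The section--projection inequality of Rogers and Shephard \cite[Theorem 1]{RS} states that
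\[
\vol_2(Q\cap E)\vol_{n-2}(Q')\le\binom n2\vol(Q).
\]
Hence $\vol(Q)/\vol(S)\ge2^{n-2}(1+t)(1+1/t)>2^n$.
\end{proof}

\section{Restricted versions of the problem}\label{sec:restricted}

In this section $S$ is a regular simplex in $\R^n$, and we restrict the family of admissible copies. First we require the two centroids to coincide, as in \cite{GH08}. The copy reflected about the centroid gives the ratio $\binom{n}{\lfloor n/2\rfloor}$ (cf. \cite{FR}), and we show that no other concentric copy is much better.

\begin{theorem}\label{thm:centre}
If $S'$ is congruent to $S$ and has the same centroid, then
\[
\frac{\vol(\conv(S\cup S'))}{\vol(S)}\le\exp\Big(\frac2\pi-\frac12\Big)\frac{2^n}{\sqrt{n+1}}<1.63\binom{n}{\lfloor n/2\rfloor}.
\]
\end{theorem}

\begin{proof}
Let $S=\Delta$ and $S'=U\Delta$ with $U$ orthogonal, and put $Q=\conv(S\cup S')$. This time we work in $\R^n$. Triangulate the boundary of $Q$ without new vertices. An $(n-1)$-simplex $T$ of the triangulation has vertices $v_i$ $(i\in I)$ and $Uv_j$ $(j\in J)$, where $k=|I|$ and $l=|J|$ satisfy $k+l=n$. Let $D_T$ be the absolute value of their determinant, and let $\Gamma_T$ be the cone generated by them. By \eqref{eq:delta},
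\[
\frac{\vol(Q)}{\vol(\Delta)}=\frac1{\sqrt N}\sum_TD_T.
\]

Let $s_i$ $(i\in I)$ and $t_j$ $(j\in J)$ be the absolute values of independent standard normal variables. They have mean $\sqrt{2/\pi}$ and second moment $1$. Put $y=\sum s_iv_i+\sum t_jUv_j$. If $\gamma_n$ is the standard Gaussian measure on $\R^n$, then Jensen's inequality gives
\begin{align*}
\gamma_n(\Gamma_T)&=\frac{D_T}{2^n}\,\E\exp\Big(\frac{\sum s_i^2+\sum t_j^2-|y|^2}2\Big)\\
&\ge\frac{D_T}{2^n}\exp\Big(\frac{n-\E|y|^2}2\Big).
\end{align*}
For $a=\sum_{i\in I}v_i$ and $b=\sum_{j\in J}Uv_j$ we have
\[
|a+b|^2\le2|a|^2+2|b|^2=2n-\frac{2(k^2+l^2)}N\le2n-\frac{n^2}N.
\]
Since $|v_i|^2=n/N$, it follows that
\[
\E|y|^2=\Big(1-\frac2\pi\Big)\frac{n^2}N+\frac2\pi|a+b|^2\le n+\Big(\frac4\pi-1\Big)\frac nN<n+\frac4\pi-1.
\]
Summing over $T$ yields the first inequality. The second follows from the standard estimate $\binom n{\lfloor n/2\rfloor}\ge2^n/\sqrt{2(n+1)}$.
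\end{proof}

Next we consider hyperplane reflections. For $n=5$ the formula below gives $5+\sqrt{77/3}$, the value found in \cite{GH18}. As $n\to\infty$, it is asymptotic to $n^{3/2}/2$.

\begin{theorem}\label{thm:hyperplane}
We have $c_{n-1}(S)=\max\{\lambda_1,\dots,\lambda_n\}$, where
\[
\lambda_m=m+1+\sqrt{(m-1)^2+\frac{n^2m(n-m)}{n+1}}.
\]
\end{theorem}

\begin{proof}
Let $S=\Delta$. If the mirror moves parallel to itself at a constant speed, then the reflected copy is translated at a constant velocity, and the volume of the convex hull is a convex function of time \cite{FR}. So it suffices to consider supporting hyperplanes.

Let $w=(w_1,\dots,w_N)\in e^\perp$ be the outer unit normal of the mirror. Then $\langle v_i,w\rangle=w_i$, and the distance of the mirror from $o$ is $h=\max_i w_i$. Half of the convex hull is the union of the truncated prisms between the mirror and the facets of $\Delta$ that face away from it. These are the facets opposite to the vertices $v_i$ with $w_i>0$. The projection of such a facet onto the mirror has $(n-1)$-volume $nw_i\vol(\Delta)$, and its centroid $-v_i/n$ is at distance $h+w_i/n$ from the mirror. Thus the volume ratio is
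\[
\Psi(w)=2\sum_{w_i>0}w_i(nh+w_i).
\]

We may assume that $w_1=h$ and that the positive coordinates are $w_1,\dots,w_{k+1}$, where $0\le k\le n-1$. Put $m=n-k$. Then $\Psi(w)=q_m(w)$, where $q_m$ is the quadratic form
\[
q_m(w)=2\sum_{i=1}^{k+1}w_i(nw_1+w_i)
\]
on $e^\perp$. We show that its largest eigenvalue is $\lambda_m$.

The vectors of $e^\perp$ supported on $\{2,\dots,k+1\}$, or on the last $m$ coordinates, are eigenvectors with eigenvalue $2$ or $0$, respectively. The orthogonal complement of these vectors consists of the vectors
\[
w=(x,y,\dots,y,-z,\dots,-z),\qquad mz=x+ky.
\]
If $k=0$, this complement is a line, and the eigenvalue is $2n=\lambda_n$. If $k\ge1$, such a vector is an eigenvector with eigenvalue $\lambda$ exactly if
\[
2Nx+nky=\lambda(x+z),\qquad nx+2y=\lambda(y+z).
\]
These equations are equivalent to
\begin{equation}\label{eq:eigen}
(\lambda-n-2)x=(\lambda+nk-2)y,\qquad(nm-\lambda)x=(n\lambda-2m)y.
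\end{equation}
The system has a nonzero solution if, and only if,
\[
\lambda^2-2(m+1)\lambda+4m-\frac{n^2mk}N=0.
\]
The larger root is $\lambda_m\ge2$. This proves that $\Psi(w)\le\max_m\lambda_m$.

Now choose $m$ with $\lambda_m$ maximal. If $m=n$, then $\Psi$ takes the value $2n$ at $w=v_1/|v_1|$. If $m<n$, then $\lambda_m\ge2n\ge n+2$, and by the first equation of \eqref{eq:eigen} the unit eigenvector $w$ can be chosen with $x>y\ge0$. For this vector $\Psi(w)=q_m(w)=\lambda_m$.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

Theorem~\ref{thm:mixed} also controls Minkowski sums. Indeed, $\vol(K+L)=\sum_j\binom njV(K[j],L[n-j])\le\binom n{\lfloor n/2\rfloor}M(K,L)$, which gives the following.

\begin{cor}\label{cor:sum}
If $S_1,S_2\subset\R^n$ are regular simplices of unit volume, then $\vol(S_1+S_2)\le2^n\binom n{\lfloor n/2\rfloor}$.
\end{cor}

For $S_2=-S_1$ the volume is $\binom{2n}n$, so this bound is sharp up to a factor $\sqrt2+o(1)$. In particular, the maximum of $\vol(S_1+S_2)^{1/n}$ tends to $4$. Our method does not remove this factor, nor the one in Theorem~\ref{thm:centre}.

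\begin{problem}
Let $S$ and $S'$ be concentric regular simplices of unit volume in $\R^n$. Is it true that $\vol(\conv(S\cup S'))\le\binom n{\lfloor n/2\rfloor}$, and that $V(S[j],S'[n-j])\le\binom nj$ for every $j$?
\end{problem}

Theorem~\ref{thm:main} suggests a sharp form of Milman's inequality for convex hulls. By Theorem~\ref{thm:min}, the constant in it cannot be lowered.

\begin{problem}\label{prob:general}
Does every convex body in $\R^n$ have an affine image $K$ with $c^{co}(K)\le2^n$?
\end{problem}

Theorem~\ref{thm:main} answers this question for simplices. In low dimensions the answer is affirmative for all bodies.

\begin{cor}
Let $n=2$ or $n=3$. If the ellipsoid of largest volume in a convex body $K\subset\R^n$ is a ball, then $c^{co}(K)\le2^n$.
\end{cor}

\begin{proof}
By John's theorem \cite{John} we may assume that $\B^n\subseteq K\subseteq n\B^n$. For any orthogonal $U$ we then have $UK\subseteq nK$ and $K\subseteq nUK$. By the monotonicity of mixed volumes, both $V(K[n-1],UK)$ and $V(K,UK[n-1])$ are at most $n\vol(K)$. Thus $M(K,UK)/\vol(K)$ is at most $1+2+1$ if $n=2$, and at most $1+3+3+1$ if $n=3$. Lemma~\ref{lem:cayley} finishes the proof.
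\end{proof}

For $n\ge4$ we leave Problem~\ref{prob:general} open.

\begin{thebibliography}{99}

\bibitem{ACO} S. Artstein-Avidan, A. Chor and Y. Ostrover, \emph{New Godbersen-type inequalities and their relatives}, arXiv:2612.40030.

\bibitem{AEFO} S. Artstein-Avidan, K. Einhorn, D. I. Florentin and Y. Ostrover, \emph{On Godbersen's conjecture}, Geom. Dedicata \textbf{178} (2015), 337--350.

\bibitem{FR} I. F\'ary and L. R\'edei, \emph{Der zentralsymmetrische Kern und die zentralsymmetrische H\"ulle von konvexen K\"orpern}, Math. Ann. \textbf{122} (1950), 205--220.

\bibitem{FT} L. Fejes T\'oth, \emph{Regular Figures}, Pergamon Press, Oxford, 1964.

\bibitem{GH08} \'A. G.\,Horv\'ath, \emph{Maximal convex hull of connecting simplices}, Stud. Univ. \v Zilina Math. Ser. \textbf{22} (2008), 7--19.

\bibitem{GH13} \'A. G.\,Horv\'ath, \emph{On an extremal problem connected with simplices}, arXiv:1303.3454.

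\bibitem{GH15} \'A. G.\,Horv\'ath, \emph{Volume of convex hull of two bodies and related problems}, arXiv:1509.08859.

\bibitem{GH18} \'A. G.\,Horv\'ath, \emph{An extremal problem of regular simplices: the higher dimensional case}, arXiv:1811.12399.

\bibitem{GHL} \'A. G.\,Horv\'ath and Z. L\'angi, \emph{On the volume of the convex hull of two convex bodies}, arXiv:1302.6164.

\bibitem{Iv} G. Ivanov, \emph{The maximal volume of projections of the cross-polytope}, arXiv:2607.12072.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant, Interscience, New York, 1948, 187--204.

\bibitem{KM} J. Kotrbat\'y and M. A. Mouamine, \emph{Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality}, arXiv:2607.20387.

\bibitem{Mi} V. D. Milman, \emph{In\'egalit\'e de Brunn--Minkowski inverse et applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 25--28.

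\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
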